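\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\newcommand{\ddc}{dd^c}
\newcommand{\NS}{\mathrm{NS}_{\mathbb R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\C}{\mathcal C}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The Demailly--P\u{a}un conjecture for classes of logarithmic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Demailly--P\u{a}un conjecture, on compact complex manifolds of every dimension, for real N\'eron--Severi classes containing a positive current with at most logarithmic poles along an analytic set of dimension at most three. In particular, a nef effective divisor with positive self-intersection on a compact complex fourfold is big. No special Hermitian metric and no bound on Monge--Amp\`ere masses is assumed.
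\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ and let $\omega$ be a Hermitian form on $X$. A Bott--Chern class $\alpha\in H^{1,1}_{BC}(X,\mathbb R)$ with smooth representative $\theta$ is \emph{nef} if for every $\ve>0$ there is a smooth function $v$ with
\begin{equation}\label{nef}
\theta+\ddc v\geq-\ve\omega .
\end{equation}
It is \emph{big} if it contains a K\"ahler current, that is, a closed current which dominates a Hermitian form. Demailly and P\u{a}un proved that on a K\"ahler manifold a nef class with $\alpha^n:=\int_X\theta^n>0$ is big. They conjectured that the K\"ahler hypothesis is unnecessary. Equivalently, such a class should force $X$ to lie in Fujiki's class $\C$ of manifolds bimeromorphic to K\"ahler ones \cite[Conjecture 0.8]{DP}.

For semipositive line bundles this is the Grauert--Riemenschneider conjecture, proved by Siu \cite{Si} and Demailly \cite{D1}. On surfaces it follows from work of Buchdahl \cite{Bu} and Lamari \cite{La}. Chiose \cite{Ch} proved it when $\ddc\omega=\ddc\omega^2=0$, and on pluriclosed threefolds. Guedj--Lu \cite{GL} and Boucksom--Guedj--Lu \cite{BGL} proved it when the Monge--Amp\`ere masses of all $\omega$-plurisubharmonic functions are uniformly bounded. Xia--Zhang \cite{XZ} have shown that this bound fails on the Hopf threefold. The singular Morse inequalities of Bonavero \cite{Bo} and Popovici \cite{Po} need no assumption on $X$, but they start from a current whose absolutely continuous part already has positive volume. Thus they do not apply to the current of integration along a nef divisor. For recent Morse inequalities and cohomology bounds on K\"ahler manifolds and in class $\C$, see \cite{To, LMMQ, Q}.

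For a proper analytic subset $Z\subset X$ put $d_Z=\dist(\cdot,Z)$, with $d_\emptyset\equiv1$. We say that $\alpha$ has \emph{logarithmic growth along $Z$} if it contains a positive current $\theta+\ddc\varphi$ whose quasi-plurisubharmonic potential satisfies
\begin{equation}\label{growth}
\varphi\geq K\log d_Z-K \quad\text{on } X\setminus Z
\end{equation}
for some $K>0$. Effective real divisors, currents with analytic singularities and currents with bounded potentials all satisfy \eqref{growth}. Since it is only a lower bound, the singularities need not be analytic. We call $Z$ \emph{$q$-admissible} if each of its irreducible components either has dimension at most $q+1$ or lies in class $\C$. Finally, $\NS(X)\subset H^{1,1}_{BC}(X,\mathbb R)$ is the real span of the first Chern classes of holomorphic line bundles. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact connected complex manifold of dimension $n$, and let $\alpha\in\NS(X)$ be nef with $\alpha^n>0$. The following are equivalent:
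\begin{enumerate}[label=\emph{(\roman*)}]
\item $\alpha$ is big;
\item $\alpha$ has logarithmic growth along a proper analytic subset, each component of which has dimension at most three or lies in class $\C$.
\end{enumerate}
If they hold, then $X$ is Moishezon.
\end{theorem}

On a fourfold every proper analytic subset is allowed in (ii). As a consequence, the conjecture for line bundles on fourfolds is equivalent to non-vanishing:

\begin{corollary}\label{fourfold}
Let $X$ be a compact connected complex fourfold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $X$ carries a nef effective real divisor $D$ with $D^4>0$, then $X$ is Moishezon and the class of $D$ is big.
\item A nef line bundle $L$ with $L^4>0$ is big if and only if $H^0(X,L^m)\neq0$ for some $m\geq1$.
\item If $K_X$ is nef, $K_X^4>0$ and some plurigenus is nonzero, then $X$ is of general type. The normalized Chern--Ricci flow from any Hermitian metric then converges, smoothly away from the null locus of $K_X$, to a K\"ahler--Einstein current.
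\end{enumerate}
\end{corollary}

These results do not settle the whole conjecture. We do not know whether every nef class of positive self-intersection has logarithmic growth. For classes outside $\NS(X)$ we obtain only a reduction to the transcendental Morse conjecture \cite[Conjecture 10.1]{BDPP}. Proposition \ref{sharp} shows that the number three in Theorem \ref{main} cannot be raised without proving the conjecture for all line bundles on fourfolds.

Here is a sketch of the argument. We wish to apply the holomorphic Morse inequalities to a form satisfying \eqref{nef}. The locus where this form has $j\geq2$ negative eigenvalues contributes at most a constant times
\begin{equation*}
\ve^j\int_X(\theta+\ve\omega+\ddc v)^{n-j}\wedge\omega^j .
\end{equation*}
The usual bound for this integral grows with the oscillation of $v$, over which nefness gives no control. We therefore replace $v$ by a smoothing of
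\begin{equation*}
\max(\varphi,v-M),\qquad M\gg \sup|v| .
\end{equation*}
By \eqref{growth}, the negativity is now confined to a tube of radius $e^{-cM}$ around $Z$. The main estimate, Lemma \ref{tube}, says that a potential of oscillation $M$ has mass at most $C$ in such a tube, with $C$ independent of $M$. To prove it we use a metric which is Gauduchon along $Z$. The error terms in Stokes' theorem then decay like a power of $d_Z$, which outweighs every power of $\log d_Z$. This gives the following statement, valid for arbitrary Bott--Chern classes. We write $X(\eta,j)$ for the set where a real $(1,1)$-form $\eta$ is nondegenerate with exactly $j$ negative eigenvalues.

\begin{theorem}\label{morse}
Let $1\leq q\leq n$, and let $\alpha\in H^{1,1}_{BC}(X,\mathbb R)$ be nef with logarithmic growth along a $q$-admissible set. There is a constant $C$ such that for every $\ve\in(0,1)$ the class $\alpha$ has a smooth representative $\theta_\ve\geq-2\ve\omega$ with
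\begin{equation*}
\int_{X(\theta_\ve,j)}|\theta_\ve^n|\leq C\ve^j\qquad\text{for } q\leq j\leq n .
\end{equation*}
In particular, if $\alpha=c_1(L)$, then $h^j(X,L^k)=o(k^n)$ for all $j\geq q$.
\end{theorem}

\section{Preliminaries}

Here we fix notation and state the known results that we use. We put $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and write $\omega_0=\ddc|z|^2$ on $\mathbb C^n$. The letter $C$ denotes a constant which may change from line to line.

\emph{Chern--Levine--Nirenberg inequalities} \cite[Ch.~III, \S3]{D3}. Let $R$ be a compact subset of a bounded open set $R'\subset\mathbb C^n$. Let $w$ be smooth on $R'$, with $\ddc w\geq-A\omega_0$ and $|w|\leq B$, where $B\geq1$. Then for every continuous $(n-k,n-k)$-form $\eta$,
\begin{equation}\label{cln}
\int_R|(\ddc w)^k\wedge\eta|\leq C(R,R',A)\,B^k\sup_R|\eta| .
\end{equation}
This is the usual inequality for the plurisubharmonic function $w+A|z|^2$, combined with the binomial formula. Covering $X$ by charts, we see that for smooth $u$ with $\ddc u\geq-A\omega$ and $|u|\leq B$,
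\begin{equation}\label{clnglobal}
\int_X(A\omega+\ddc u)^{n-j}\wedge\omega^j\leq CB^{n} .
\end{equation}

\emph{Regularization} \cite[Main Theorem 1.1]{D2}. Let $\psi$ be a bounded quasi-plurisubharmonic function on $X$ with $\ddc\psi\geq\gamma$, where $\gamma$ is a continuous real $(1,1)$-form. Then there are smooth functions $\psi_k$ decreasing to $\psi$ with
\begin{equation}\label{reg}
\ddc\psi_k\geq\gamma-\delta_k\omega,\qquad\delta_k\to0 .
\end{equation}
It is also proved in \cite{D2} that a big class contains a K\"ahler current with analytic singularities.

\emph{Holomorphic Morse inequalities} \cite{D1}. Let $\Theta$ be a smooth representative of $c_1(L)\in H^{1,1}_{BC}(X,\mathbb R)$, and put $X(\Theta,\leq1)=X(\Theta,0)\cup X(\Theta,1)$. As $k\to\infty$,
\begin{align}
h^j(X,L^k)&\leq\frac{k^n}{n!}\int_{X(\Theta,j)}|\Theta^n|+o(k^n),\label{weak}\\
h^0(X,L^k)&\geq\frac{k^n}{n!}\int_{X(\Theta,\leq1)}\Theta^n-o(k^n).\label{strong}
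\end{align}
If the integral in \eqref{strong} is positive, then $L$ is big and $X$ is Moishezon. In that case $X$ has a projective modification.

\emph{The class $\C$.} An irreducible compact complex space is in class $\C$ if it is bimeromorphic to a compact K\"ahler manifold. Its irreducible subvarieties are then in class $\C$ too \cite{F,V}. Hence analytic subsets of a $q$-admissible set are $q$-admissible. A compact manifold is in class $\C$ exactly when it carries a K\"ahler current, and it then becomes K\"ahler after finitely many blow-ups with smooth centres \cite[\S3]{DP}. On a compact K\"ahler manifold, a nef class with positive top self-intersection is big \cite[Theorem 0.5]{DP}.

\emph{Analytic sets.} If holomorphic functions $g=(g_1,\dots,g_r)$ have common zero set $Z$, the {\L}ojasiewicz inequality says that locally $|g|\geq C^{-1}d_Z^{\,a}$ for some $a\geq1$. In particular a positive current with analytic singularities along $Z$ satisfies \eqref{growth}. If $Z$ is a compact submanifold of $X$, there is a function $\rho\leq0$, smooth on $X\setminus Z$, such that
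\begin{equation}\label{rho}
\ddc\rho\geq-C\omega,\qquad|\rho-\log d_Z|\leq C\qquad\text{on }X\setminus Z ;
\end{equation}
see \cite[Lemma 2.1]{DP}. We also use Hironaka's embedded resolution of singularities by blow-ups with smooth centres \cite{BM}.

\section{Estimates}

Fix $1\leq q\leq n$. We begin by choosing a metric adapted to a submanifold.

\begin{lemma}\label{metric}
Let $Z\subsetneq X$ be a compact connected complex submanifold which is K\"ahler or has dimension at most $q+1$. Then $X$ has a Hermitian form $\omega$ such that
\begin{equation}\label{adapted}
\ddc(\omega^l)\big|_Z=0\qquad\text{for all }l\geq q,
\end{equation}
where $|_Z$ denotes the pull-back of forms to $Z$.
\end{lemma}

\begin{proof}
Any Hermitian form on $Z$ extends to one on $X$ by a partition of unity. If $Z$ is K\"ahler, extend a K\"ahler form. Otherwise note that \eqref{adapted} holds for degree reasons when $l\geq\dim Z$. The only remaining case is $l=q=\dim Z-1$, and for this we extend a Gauduchon metric of $Z$ \cite{Ga}.
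\end{proof}

Next we bound the masses of potentials with logarithmic growth along such a submanifold. The proof dilates the normal directions, as in the theory of tangent currents \cite{DS}.

\begin{lemma}\label{smoothcase}
Let $Z$ and $\omega$ be as in Lemma \ref{metric}, and let $A,K>0$. There is a constant $C$ such that every $w\in C^\infty(X)$ with
\begin{equation*}
\ddc w\geq-A\omega,\qquad|w|\leq K(1+|\log d_Z|)
\end{equation*}
satisfies
\begin{equation*}
\int_X(A\omega+\ddc w)^{n-j}\wedge\omega^j\leq C\qquad\text{for }q\leq j\leq n .
\end{equation*}
\end{lemma}

\begin{proof}
By the binomial formula it is enough to bound $\int_X(\ddc w)^{n-l}\wedge\omega^l$ for $q\leq l\leq n-1$. Put $k=n-l-1$ and $\eta=\ddc(\omega^l)$. Since $(\ddc w)^k$ is closed, Stokes' theorem gives
\begin{equation*}
\int_X(\ddc w)^{n-l}\wedge\omega^l=\int_Xw\,(\ddc w)^k\wedge\eta .
\end{equation*}
We will show that
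\begin{equation}\label{flux}
\int_X|w|\,\big|(\ddc w)^k\wedge\eta\big|\leq C .
\end{equation}

Choose finitely many charts with coordinates $(x,y)$ in which $Z=\{y=0\}$. We require that each chart contains a neighbourhood of $\{|x|\leq2,\ |y|\leq2\}$, and that the sets $\{|x|<1,\ |y|<1\}$ cover $Z$. The complement of the union of these sets is a compact subset of $X\setminus Z$. Near it $|w|\leq C$, so its contribution to \eqref{flux} is bounded by \eqref{cln}.

Now work in one of the charts. For an integer $i\geq0$ let $\sigma_i(x,y)=(x,2^{-i}y)$, and put
\begin{equation*}
R=\{|x|\leq1,\ \tfrac12\leq|y|\leq1\},\qquad R'=\{|x|<2,\ \tfrac14<|y|<2\}.
\end{equation*}
The function $w_i=w\circ\sigma_i$ satisfies
\begin{equation*}
\ddc w_i\geq-A\sigma_i^*\omega\geq-C\omega_0,\qquad|w_i|\leq C(1+i)\qquad\text{on }R',
\end{equation*}
with $C$ independent of $i$ and $w$. We claim that
\begin{equation}\label{decay}
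\sup_R|\sigma_i^*\eta|\leq C2^{-i}.
\end{equation}
Indeed, a term of $\eta$ containing some $dy_a$ or $d\bar y_a$ gains a factor of at most $2^{-i}$ under $\sigma_i^*$. The coefficients of all other terms vanish on $\{y=0\}$ by \eqref{adapted}, so they are $O(2^{-i})$ on $\sigma_i(R)$.

Changing variables and applying \eqref{cln} and \eqref{decay},
\begin{equation*}
\int_{\sigma_i(R)}|w|\,\big|(\ddc w)^k\wedge\eta\big|
=\int_R|w_i|\,\big|(\ddc w_i)^k\wedge\sigma_i^*\eta\big|
\leq C(1+i)^{k+1}2^{-i}.
\end{equation*}
The sets $\sigma_i(R)$ cover $\{|x|\leq1,\ 0<|y|\leq1\}$, and $Z$ has measure zero. Summing over $i$ proves \eqref{flux}.
\end{proof}

Condition \eqref{adapted} is not available along a singular or reducible set. We avoid it by estimating only the mass in a thin tube. This allows each component and each stratum to be treated with its own metric.

\begin{lemma}\label{tube}
Let $\omega$ be any Hermitian form on $X$, let $Z$ be $q$-admissible, and let $A,c>0$. There is a constant $C$ with the following property. If $M\geq1$ and $u\in C^\infty(X)$ satisfy
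\begin{equation*}
\ddc u\geq-A\omega,\qquad-M\leq u\leq0,
\end{equation*}
then
\begin{equation}\label{tubebound}
\int_{\{d_Z\leq e^{-cM}\}}(A\omega+\ddc u)^{n-j}\wedge\omega^j\leq C\qquad\text{for }q\leq j\leq n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{clnglobal} we may assume throughout that $M$ is larger than any given constant independent of $u$. The statement for all $A$ and $c$ does not depend on $\omega$. Indeed, a change of metric alters $d_Z$ by a bounded factor, and products of semipositive $(1,1)$-forms are monotone in each factor.

First suppose that $Z$ is a connected submanifold which is K\"ahler or has dimension at most $q+1$. Take $\omega$ from Lemma \ref{metric} and $\rho$ from \eqref{rho}. Let $\widetilde{\max}$ be a regularized maximum \cite[Ch.~I, (5.18)]{D3}, with $\max\leq\widetilde{\max}\leq\max+1$ and $\widetilde{\max}(s,t)=\max(s,t)$ for $|s-t|\geq1$. Define
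\begin{equation*}
w=\widetilde{\max}\Big(u,\ \frac4c\,\rho\Big).
\end{equation*}
For large $M$ we have $\rho\leq-cM/2$ on the tube $\{d_Z\leq e^{-cM}\}$, so there
\begin{equation*}
\frac4c\,\rho\leq-2M\leq u-2 .
\end{equation*}
Hence $w=u$ on a neighbourhood of the tube, and in particular $w$ is smooth on $X$. Moreover
\begin{equation*}
\frac4c\,\rho\leq w\leq1,\qquad\ddc w\geq-A'\omega,
\end{equation*}
where $A'\geq A$ is independent of $M$ and $u$. The integral in \eqref{tubebound} is therefore at most $\int_X(A'\omega+\ddc w)^{n-j}\wedge\omega^j$, which is bounded by Lemma \ref{smoothcase}.

For general $Z$ we argue by induction on $\dim Z$. The tube around $Z$ is the union of the tubes around its components, so we may take $Z$ irreducible. The empty set is trivial, and a point is covered by the first case.

Choose an embedded resolution of $Z$. If $\dim Z>q+1$, the strict transform is a manifold in class $\C$. In that case we blow up further smooth centres contained in it until it becomes K\"ahler. We obtain a modification $\mu\colon Y\to X$ and an analytic subset $Z'\subsetneq Z$ such that
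\begin{equation*}
\mu^{-1}(Z)=S\cup\mu^{-1}(Z'),
\end{equation*}
where $S$ is a connected submanifold of $Y$ which is K\"ahler or has dimension at most $q+1$.

Fix a Hermitian form $\omega_Y\geq\mu^*\omega$ on $Y$. Let $g$ be a local system of generators of the ideal of $Z$. Then $|g|\leq Cd_Z$, and the zero set of $g\circ\mu$ is $\mu^{-1}(Z)$. The {\L}ojasiewicz inequality for $g\circ\mu$ and compactness give $a\geq1$ with
\begin{equation*}
\dist\big(y,\mu^{-1}(Z)\big)^a\leq C\,d_Z(\mu(y))\qquad\text{for all }y\in Y .
\end{equation*}
Put $c'=c/(2a)$. Since $\mu$ does not increase distances, for large $M$ we get
\begin{equation}\label{cover}
\mu^{-1}\{d_Z\leq e^{-cM}\}\subset\{d_S\leq e^{-c'M}\}\cup\mu^{-1}\{d_{Z'}\leq e^{-c'M}\}.
\end{equation}

We compute the integral in \eqref{tubebound} on $Y$. The pull-back of the integrand is at most
\begin{equation*}
\big(A\omega_Y+\ddc(u\circ\mu)\big)^{n-j}\wedge\omega_Y^j .
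\end{equation*}
So the first set on the right of \eqref{cover} contributes a bounded amount, by the first case applied to $S\subset Y$ and $u\circ\mu$. The second set contributes the integral over $\{d_{Z'}\leq e^{-c'M}\}\subset X$. This is bounded by induction, because $Z'$ is $q$-admissible and $\dim Z'<\dim Z$.
\end{proof}

We can now construct the forms $\theta_\ve$. Gluing a singular potential to a nef potential by a maximum is a device of P\u{a}un \cite{Pa}, and the eigenvalue bound \eqref{pointwise} below is the standard one in applications of Morse inequalities.

\begin{proof}[Proof of Theorem \ref{morse}]
Scale $\omega$ so that $X$ has diameter at most $1$; this only changes constants, after rescaling $\ve$. Let $\varphi$ be as in \eqref{growth}. After subtracting a constant from $\varphi$ and increasing $K$, we may assume $\varphi\leq0$. Fix $A$ with $\theta+2\omega\leq A\omega$.

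Given $\ve\in(0,1)$, choose a smooth $v\leq0$ satisfying \eqref{nef}, and then choose
\begin{equation*}
M\geq\max(1,\,2K,\,\sup|v|).
\end{equation*}
The function $\psi=\max(\varphi,v-M)$ satisfies
\begin{equation*}
-2M\leq\psi\leq0,\qquad\theta+\ddc\psi\geq-\ve\omega .
\end{equation*}
On the open set $\{d_Z>e^{-M/(2K)}\}$ we have $\varphi>-M/2-K\geq-M$. There $\psi=\varphi$, and so $\theta+\ddc\psi\geq0$. Put
\begin{equation*}
U=\{d_Z<e^{-M/(3K)}\}.
\end{equation*}
Let $\chi\colon X\to[0,1]$ be continuous, supported in $U$, and equal to $1$ near $\{d_Z\leq e^{-M/(2K)}\}$. Then
\begin{equation*}
\theta+\ddc\psi\geq-\ve\chi\omega\qquad\text{on }X .
\end{equation*}

Set $\delta=\ve M^{-n}$ and apply \eqref{reg} with $\gamma=-\theta-\ve\chi\omega$. Since $\psi_k$ decreases to $\psi\leq0$, compactness gives $\psi_k\leq1$ for large $k$. For large $k$ the smooth function $u=\psi_k-1$ therefore satisfies
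\begin{equation*}
-3M\leq u\leq0,\qquad\theta_\ve:=\theta+\ddc u\geq-s\omega,\qquad s:=\ve\chi+\delta\leq2\ve .
\end{equation*}
With $\beta=A\omega+\ddc u$ we have $0\leq\theta_\ve+s\omega\leq\beta$.

At a point of $X(\theta_\ve,j)$, the $j$ negative eigenvalues of $\theta_\ve$ with respect to $\omega$ have modulus at most $s$. The product of the other $n-j$ eigenvalues is at most the $(n-j)$-th elementary symmetric function of the eigenvalues of $\theta_\ve+s\omega$. Hence
\begin{equation}\label{pointwise}
|\theta_\ve^n|\leq\binom nj s^j\,\beta^{n-j}\wedge\omega^j\qquad\text{on }X(\theta_\ve,j).
\end{equation}
Outside $U$ we have $s=\delta$, so
\begin{equation*}
\int_{X(\theta_\ve,j)}|\theta_\ve^n|\leq\binom nj\left((2\ve)^j\int_U\beta^{n-j}\wedge\omega^j+\delta^j\int_X\beta^{n-j}\wedge\omega^j\right).
\end{equation*}
Let $j\geq q$. We apply Lemma \ref{tube} with $3M$ in place of $M$ and $c=1/(9K)$. It bounds the first integral on the right by a constant independent of $\ve$, $v$ and $M$. By \eqref{clnglobal} the second integral is at most $CM^n$, and $\delta^jM^n\leq\ve^j$. This proves the required estimate.

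If $\alpha=c_1(L)$, then \eqref{weak} gives $\limsup k^{-n}h^j(X,L^k)\leq C\ve^j$ for every $\ve\in(0,1)$. So the limit is zero.
\end{proof}

\section{Bigness and sharpness}

It remains to pass from Morse integrals to sections.

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=1$ is classical, so let $n\geq2$. Assume (ii) and apply Theorem \ref{morse} with $q=2$. Since $\alpha^n=\sum_j\int_{X(\theta_\ve,j)}\theta_\ve^n$, we obtain
\begin{equation}\label{positive}
\int_{X(\theta_\ve,\leq1)}\theta_\ve^n\geq\alpha^n-C\ve^2 .
\end{equation}
Fix $\ve$ so small that the right side is positive. As $\alpha\in\NS(X)$, we can write
\begin{equation*}
\theta_\ve=\sum_{i=1}^ra_i\Theta_i+\ddc f,
\end{equation*}
where $a_i\in\mathbb R$, the $\Theta_i$ are smooth curvature forms of line bundles $L_i$, and $f$ is smooth.

Consider the function on Hermitian matrices which equals the determinant when there is at most one negative eigenvalue, and equals zero otherwise. It is continuous, because the index can change only where the determinant vanishes. Hence the integral in \eqref{positive} stays positive when the $a_i$ are replaced by nearby rational numbers. Clearing denominators, we get a line bundle whose Morse integral in \eqref{strong} is positive. Thus $X$ is Moishezon.

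Let $\pi\colon X'\to X$ be a modification with $X'$ projective. The class $\pi^*\alpha$ is nef and $(\pi^*\alpha)^n=\alpha^n>0$, so it contains a K\"ahler current $T$. We have $T\geq c\,\pi^*\omega$ for some $c>0$. Therefore $\pi_*T\geq c\,\omega$ is a K\"ahler current in $\alpha$, which proves (i).

Conversely, assume (i). Then $\alpha$ contains a K\"ahler current with analytic singularities along a proper analytic subset $Z$, so it has logarithmic growth along $Z$. Also $X$ is in class $\C$, and hence so is every component of $Z$. This gives (ii).
\end{proof}

The hypothesis $\alpha\in\NS(X)$ was not used to obtain \eqref{positive}. So the implication (ii)$\Rightarrow$(i) for arbitrary nef classes with $\alpha^n>0$ would follow from \cite[Conjecture 10.1]{BDPP}.

\begin{proof}[Proof of Corollary \ref{fourfold}]
(i) Write $D=\sum b_iD_i$ with $b_i>0$. Its class lies in $\NS(X)$ and contains the current $[D]$. A potential of $[D]$ is $\sum b_i\log|s_i|^2$, where $s_i$ is a defining section of $D_i$ measured in a smooth metric. By the {\L}ojasiewicz inequality it satisfies \eqref{growth} along the support of $D$. This support has dimension three, so Theorem \ref{main} applies.

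(ii) A big line bundle has a power with a nonzero section. Conversely, a nonzero section of $L^m$ shows that $c_1(L)$ has logarithmic growth along its zero set. Then \eqref{positive} and \eqref{strong} apply to $L$ itself and give $h^0(X,L^k)\geq ck^4$ for some $c>0$ and all large $k$.

(iii) By (ii), $K_X$ is nef and big. For such a manifold Gill \cite[Theorem 1.1]{Gi} proved that the solution of $\partial_t\omega=-\mathrm{Ric}(\omega)-\omega$ with any Hermitian initial metric exists for all time and converges to a closed positive current. He also proved that away from the null locus of $K_X$ the convergence is locally smooth and the limit is K\"ahler--Einstein.
\end{proof}

We finish by explaining the restriction on the dimension of the polar set.

\begin{proposition}\label{sharp}
Suppose that Theorem \ref{main} holds with ``at most three'' replaced by ``at most $m$''. Then on every compact connected complex manifold $Z$ of dimension $m$, every nef line bundle $L$ with $L^m>0$ is big.
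\end{proposition}

\begin{proof}
Let $p\colon X=\mathbb P(L\oplus\mathcal O_Z)\to Z$ be the bundle of one-dimensional quotients, and let $H=\mathcal O_X(1)$. The summand $\mathcal O_Z$ gives a section of $H$. Its divisor is a copy of $Z$ on which $H$ restricts to $L$. Hence $H^{m+1}=L^m>0$, and $c_1(H)$ has logarithmic growth along a submanifold of dimension $m$.

Fix a Hermitian form $\omega_Z$ on $Z$. Let $\phi$ be the local weight of a metric on $L$ with $\ddc\phi\geq-\ve\omega_Z$. Then
\begin{equation*}
\log\big(e^{\phi}|\xi_1|^2+|\xi_2|^2\big),
\end{equation*}
where $[\xi_1:\xi_2]$ are fibre coordinates, defines a smooth metric on $H$ with curvature at least $-\ve\,p^*\omega_Z$. So $H$ is nef. By assumption $X$ is Moishezon, and therefore so is its image $Z$. A nef line bundle with positive top self-intersection on a Moishezon manifold is big, as one sees on a projective modification.
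\end{proof}

\end{document}
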